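# On the integration of second order nonlinear ordinary differential equations from a single first integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** The extended Prelle–Singer method obtains the general solution of certain second order ordinary differential equations from one first integral of a special form. We determine exactly the rational equations for which *every* first integral yields a second one by differentiations and quadratures. Apart from equations integrable by quadratures outright, they are those with a Jacobi multiplier, with a twisted multiplier attached to a null form, or with a rational projective connection on the space of solutions. In each case we give the second integral explicitly. We also solve the same problem for generic first integrals. For autonomous equations the result is an exact converse of Jacobi's last multiplier theorem. For linearizable equations, any one first integral produces the linearizing transformation.

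**Keywords:** integrability, first integral, Jacobi multiplier, linearization, differential Galois theory

## 1. Introduction

A first integral reduces a second order ordinary differential equation (ODE) to a family of first order equations, which usually cannot be integrated. The classical exception is due to Jacobi (1844): if a last multiplier is known, any first integral gives a second one by a quadrature.

The method of Prelle & Singer (1983), abbreviated PS, was carried over to second order ODEs by Duarte *et al.* (2001). Chandrasekar *et al.* (2005) extended it to produce second integrals, general solutions and linearizing transformations. Their procedure needs either a second solution of the determining equations or a special decomposition of the first integral. They showed by examples that it works for a class of equations, but did not identify the class.

Later work related the method to λ-symmetries and multipliers (Muriel & Romero 2009; Mohanasubha *et al.* 2014), and gave an integration procedure based on two λ-symmetries (Muriel *et al.* 2017). The theorem of Singer (1992) on Liouvillian first integrals has been extended to higher dimensions (Aziz *et al.* 2025; Christopher *et al.* 2025; Kumbhakar *et al.* 2026). Rational null forms with non-Liouvillian integrals were studied by Duarte & da Mota (2026). These works give sufficient conditions for integration, or describe integrals of a prescribed type. To our knowledge, the equations for which one arbitrary integral suffices have not been determined.

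In this paper we determine them. We give necessary and sufficient conditions, first for all first integrals and then for generic ones. Sufficiency comes with formulae that require no decomposition of the given integral. Necessity shows that no procedure based on differentiations, algebraic operations and quadratures can handle a larger class. Its proof uses the nonlinear Galois theory of Umemura (1996) and Malgrange (2001); see also Casale & Weil (2018). We construct directly the part of that theory which we need.

The plan is as follows. In §2 we recall the PS equations and obtain a test for a single integral. In §3 we state and prove the two main theorems. Applications are given in §4, linearizable equations are treated in §5, and §6 contains our conclusions.

## 2. Prelle–Singer method for second order ODEs

Write $v=\dot x$, $K=\mathbb C(t,x,v)$, and let $k$ be the algebraic closure of $K$. Elements of $K$ are called rational and elements of $k$ algebraic. We consider
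$$\ddot x=\phi(t,x,\dot x),\qquad \phi\in K,\qquad D=\partial_t+v\partial_x+\phi\partial_v. \tag{2.1}$$
A *first integral* is any non-constant meromorphic function $I$ on a domain of $\mathbb C^3$ with $DI=0$. Domains are shrunk when necessary. We have $I_v\neq0$, since otherwise $DI=0$ forces $I_x=I_t=0$. Put
$$S=I_x/I_v,\qquad R=I_v,\qquad Y=\partial_x-S\partial_v .$$
The determining equations of the PS method are
$$DS=S^2+\phi_vS-\phi_x, \tag{2.2}$$
$$DR=-(\phi_v+S)R,\qquad YR=S_vR. \tag{2.3}$$
Conversely, a solution $(S,R)$ with $R\ne0$ gives the first integral $\int R\,(dv+S\,dx-(\phi+vS)\,dt)$.

Any solution of (2.2) is called a *null form*, and $Y$ denotes the field attached to it. From (2.2) one finds
$$[D,Y]=SY,\qquad D(S_v)=SS_v-YS-Y\phi_v, \tag{2.4}$$
$$D(YS)=(3S+\phi_v)\,YS-Q(S),\qquad Q(s)=\phi_{xx}-2s\phi_{xv}+s^2\phi_{vv}. \tag{2.5}$$

The fields $D$ and $Y$ span the tangent planes to the level sets of $I$. Let $K\langle I\rangle$ be the field generated over $K$ by $I$ and all its partial derivatives.

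**Definition.** The integral $I$ is *completable* if there is a tower of fields of meromorphic functions $K\langle I\rangle=F_0\subset\dots\subset F_n$ such that:

- $F_{i+1}=F_i(\theta)$, where $\theta$ is algebraic over $F_i$, or $D\theta,Y\theta\in F_i$, or $D\theta/\theta,\,Y\theta/\theta\in F_i$;
- $F_n$ contains a function $J$ with $DJ=0$ and $YJ\ne0$.

Thus the quadratures are performed with $I$ held constant, as in Jacobi's theorem.

If $Du=Su$ and $u\ne0$, then (2.4) shows that $p=Yu/u$ satisfies
$$Dp=Sp+YS. \tag{2.6}$$
If $p$ satisfies (2.6), then $r=Yp-\frac12p^2$ satisfies
$$Dr=2Sr+Y^2S. \tag{2.7}$$
The next lemma adapts the descent argument of Singer (1992).

**Lemma 1.** *A solution of (2.6) in the top field of such a tower implies one in the bottom field, for any bottom field that contains $S$ and is stable under $D$ and $Y$. The integral $I$ is completable if and only if (2.6) has a solution $p\in K\langle I\rangle$. In that case a second integral is*
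$$J=\int u\,(dx-v\,dt),\qquad u=\exp\int\big(p\,dx+(S-vp)\,dt\big), \tag{2.8}$$
*both quadratures being taken on the level sets of $I$.*

*Proof.* Let $p\in F_i(\theta)$ solve (2.6). If $\theta$ is algebraic, average $p$ over its conjugates. Otherwise expand $p=\sum_{j\le m}p_j\theta^j$ in descending powers of $\theta$. If $\theta$ is an exponential, or if $m\le0$, the coefficient $p_0$ solves (2.6). If $\theta$ is a primitive and $m>0$, then $Dp_m=Sp_m$, so $Yp_m/p_m$ solves (2.6). This proves the descent.

If $J$ completes $I$, then $u=YJ$ satisfies $Du=Su$, so (2.6) has a solution in $F_n$ and hence in $F_0$. Conversely, (2.6) is the compatibility condition of $Du=Su$, $Yu=pu$, and $Du=Su$ is that of $DJ=0$, $YJ=u$. These two systems give (2.8). ∎

**Lemma 2.** *An algebraic null form $S$ belongs to some first integral $I$, and $I$ is completable if and only if (2.6) has a solution in $K(S)$.*

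*Proof.* The integral exists by (2.4) and the Frobenius theorem. The field $K\langle I\rangle$ is generated over $K(S)$ by $I$ and the functions $r_n=\partial_v^nI$. We have
$$[D,\partial_v]=-Y-(\phi_v+S)\partial_v,\qquad [Y,\partial_v]=S_v\partial_v.$$
By induction, $Dr_n+n(\phi_v+S)r_n$ and $Yr_n-nS_vr_n$ are $K(S)$-linear combinations of $r_1,\dots,r_{n-1}$. So $I$ is a primitive, $r_1$ is an exponential, and each $r_n/r_1^n$ is a primitive over the preceding field. Now apply Lemma 1. ∎

A *Darboux function* is a function $N\neq0$ such that $dN/N$ is a rational 1-form. A *Jacobi multiplier* is a non-zero solution of $DN=-\phi_vN$.

We shall often use *averaging*. If a system of linear, possibly inhomogeneous, differential equations over $K$ has an algebraic solution, the mean of its conjugates is a rational solution. This applies in particular to the closed form $dN/N$.

**Lemma 3.** *If $S_0\ne S_1$ are algebraic null forms for which (2.6) has algebraic solutions $p_0,p_1$, then (2.1) has a Darboux Jacobi multiplier.*

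*Proof.* Define an algebraic 1-form by $\omega(D)=-\phi_v$ and $\omega(Y_i)=p_i+\partial_vS_i$. By (2.4) and (2.6), $d\omega(D,Y_i)=0$. Hence $d\omega=M\,\iota_D(dt\wedge dx\wedge dv)$ with $M\in k$. If $M=0$, average $\omega$. Otherwise the closedness of $d\omega$ gives $DM=-\phi_vM$, and we average $dM/M$. ∎

## 3. Generalization

### (a) Identifying the equations for which one integral suffices

**Theorem 1.** *Every first integral of (2.1) is completable if and only if at least one of the following holds.*

(i) *There are a rational null form $S$, a Darboux function $R$ satisfying (2.3), and a rational solution of (2.6).*

(ii) *There is a Darboux function $N$ with*
$$DN=-(\phi_v+\kappa S)N, \tag{3.1}$$
*where $\kappa\neq1$ is a complex number and $S$ is a rational null form. No null form is required when $\kappa=0$.*

(iii) *There is a polynomial $\Gamma(s)=\sum_{j=0}^3c_js^j$ with $c_j\in K$ such that, identically in $s$,*
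$$\sum_j(Dc_j)s^j+(s^2+\phi_vs-\phi_x)\Gamma'(s)=(3s+\phi_v)\Gamma(s)-Q(s). \tag{3.2}$$

*If (2.1) has an algebraic null form, condition (iii) may be omitted.*

In case (i) the equation is integrable by quadratures with no integral given. Case (ii) with $\kappa=0$ is Jacobi's; for $\kappa\ne0$ we call $N$ a *twisted multiplier*. In case (iii), $YS=\Gamma(S)$ is the geodesic equation of a projective connection on the space of solutions. Written out, (3.2) is the linear system
$$\begin{aligned}
Dc_3&=c_2-2\phi_vc_3, & Dc_2&=2c_1-\phi_vc_2+3\phi_xc_3-\phi_{vv},\\
Dc_1&=3c_0+2\phi_xc_2+2\phi_{xv}, & Dc_0&=\phi_vc_0+\phi_xc_1-\phi_{xx}.
\end{aligned} \tag{3.3}$$

Call a first integral *generic* if its derivatives $\partial_x^i\partial_v^jI$, $i,j\ge0$, are algebraically independent over $K$. Generic integrals generate isomorphic differential fields. By Lemma 1, either all of them are completable or none is.

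**Theorem 2.** *The generic first integrals of (2.1) are completable if and only if (ii), (iii) or one of the following holds.*

(iv) *There are two distinct algebraic null forms.*

(v) *There are a rational null form $S$ and a Darboux function $R$ satisfying (2.3).*

(vi) *There are a rational null form $S$ and a rational solution of (2.7).*

### (b) Method of deriving the second integral

Here we prove sufficiency in both theorems. Let $I$ be the given integral, with null form $S$. We write $S_0,Y_0$ for the null form and field occurring in the conditions. By (2.4), $D(Y_0I)=S_0\,Y_0I$. A function $u\ne0$ with $Du=Su$ gives $J$ by (2.8). In each formula for $u$ below, $Yu/u$ is algebraic over $K\langle I\rangle$.

*Case (i).* If $S=S_0$, apply Lemma 1. Otherwise the integral defined by $(S_0,R)$ is independent of $I$, and it is obtained by two quadratures.

*Case (ii).* For $\kappa=0$ take $u=N/I_v$. For $\kappa\neq0$ take
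$$u=\frac{N\,(Y_0I)^{\kappa}}{I_v}\quad\text{if }S\ne S_0,\qquad u=\Big(\frac N{I_v}\Big)^{1/(1-\kappa)}\quad\text{if }S=S_0 .$$
In each case $Du=Su$ follows from (2.3) and (3.1).

*Case (iii).* Put $\Delta=YS-\Gamma(S)$. By (2.5) and (3.2),
$$D\Delta=(3S+\phi_v)\Delta. \tag{3.4}$$
If $\Delta\ne0$, we may therefore take $u=\sqrt{I_v\Delta}$, and one quadrature gives
$$J=\int\sqrt{I_v\,\big(YS-\Gamma(S)\big)}\;(dx-v\,dt). \tag{3.5}$$
Differentiating (3.2) once and twice in $s$ gives
$$D\big(\Gamma'(S)\big)=S\Gamma'(S)+3\Gamma(S)+2Y\phi_v,\qquad
D\big(\Gamma''(S)\big)=-(\phi_v+S)\Gamma''(S)+4\Gamma'(S)-2\phi_{vv}. \tag{3.6}$$
Together with (2.4), this shows that
$$p=2S_v+\Gamma'(S)\quad\text{satisfies}\quad Dp=Sp+YS-3\Delta. \tag{3.7}$$
So if $\Delta=0$, this $p$ solves (2.6).

In the remaining cases $I$ is generic, so $S$ is transcendental over $K$.

*Case (iv).* Since $D(S_0-S_1)=(\phi_v+S_0+S_1)(S_0-S_1)$, we may take
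$$u=\frac{(Y_0I)(Y_1I)}{(S_0-S_1)\,I_v}.$$

*Case (v).* The integral defined by $(S_0,R)$ is independent of $I$.

*Case (vi).* Put $w=Y_0I$ and $q=Y_0w/w$. Then $Y_0q-\frac12q^2$ and $r$ both solve (2.7) for $S_0$. Hence
$$J=\big(Y_0q-\tfrac12q^2-r\big)/w^2$$
satisfies $DJ=0$. In $YJ$ the derivative $I_{xxxx}$ has coefficient $w^{-3}$, so $YJ\ne0$.

### (c) Method of deriving obstructions

In this subsection we assume that (2.1) has no rational first integral. Then the constants of $D$ in $k$ are $\mathbb C$.

For a differential extension $(L,D)$ of $(k,D)$, let $\mathcal R=L[[\varepsilon_1,\varepsilon_2]]$, with maximal ideal $\mathfrak m$. Give it the commuting derivations
$$\partial_x=\partial_{\varepsilon_1},\qquad \partial_v=\partial_{\varepsilon_2},\qquad \partial_t=D_L-v\partial_{\varepsilon_1}-\phi\,\partial_{\varepsilon_2},$$
where the subscript $L$ denotes action on coefficients. The Taylor map $Th=h(t,x+\varepsilon_1,v+\varepsilon_2)$ is a differential embedding of $k$ in $\mathcal R$. We use it whenever an algebraic function is regarded as a function in $\mathcal R$. The operator (2.1) becomes
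$$D=D_L+\varepsilon_2\partial_{\varepsilon_1}+(T\phi-\phi)\partial_{\varepsilon_2}.$$
It preserves $\mathfrak m$ and commutes with taking the constant term $F\mapsto F(0)$.

Modulo $\mathfrak m^{n+1}$, the equation $DF=0$ is a finite linear system of ODEs over $k$. Let $L_n$ be its Picard–Vessiot field, and take $L=\bigcup L_n$, whose constants are $\mathbb C$. There are then solutions $a,b\in\mathfrak m$ with independent linear parts, and their coefficients of order at most $n$ generate $L_n$ over $k$.

We have $\mathcal R=L[[a,b]]$, and in this expansion $D$ acts on coefficients only. So the formal first integrals form the ring $\mathcal O=\mathbb C[[a,b]]$.

Let $W_2$ be the Lie algebra of formal vector fields in $a,b$, and $W_1$ its analogue in one variable. A subalgebra $\mathfrak g$ is *transitive* if its values at the origin span the tangent space. Its *isotropy* $\mathfrak g^0$ consists of the elements vanishing there.

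**Lemma 4.** *There is a closed transitive subalgebra $\mathfrak g\subset W_2$ whose action on $\mathcal O$ extends to an action on $\mathcal R$ by derivations. This action preserves $L$, kills $T(k)$ and commutes with $\partial_t,\partial_x,\partial_v$. Moreover:*

1. *If $(ZF)(0)=0$ for all $Z\in\mathfrak g^0$, then $F(0)\in k$.*
2. *If $ZF=0$ for all $Z\in\mathfrak g$, then $F\in T(k)$.*
3. *The lines invariant under the linear parts of $\mathfrak g^0$ correspond bijectively to the algebraic null forms.*

*Proof.* For a derivation $Z$ of $L$ over $\mathbb C(t)$, put
$$\tilde Z=Z_L-(Zx)\partial_{\varepsilon_1}-(Zv)\partial_{\varepsilon_2}.$$
This is the unique continuous extension of $Z$ that kills $Tx$ and $Tv$. It kills $T(k)$ and commutes with $\partial_x$ and $\partial_v$. By uniqueness, $Z\mapsto\tilde Z$ respects brackets, including brackets with $D$.

Put $\vartheta(Z)=(\tilde Za)\partial_a+(\tilde Zb)\partial_b$. The map $\vartheta$ is $L$-linear, and $\vartheta([D,Z])$ is obtained by applying $D$ to the coefficients of $\vartheta(Z)$. The $n$-jet of $\vartheta(Z)$ and the restriction of $Z$ to $L_n$ determine each other. Indeed, the constant term gives $Zx$ and $Zv$, and the other terms then give $Z$ on the generators of $L_n$.

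The $n$-jets of all the $\vartheta(Z)$ form a finite-dimensional $L$-space $E_n$, stable under $D$. Its reduced echelon basis is killed by $D$, so $E_n$ is spanned by jets with complex coefficients. The projections $E_{n+1}\to E_n$ are onto, and hence so are their restrictions to the complex jets.

Let $\mathfrak g$ be the inverse limit of the spaces of complex jets. Each element of $\mathfrak g$ equals $\vartheta(Z)$ for a unique $Z$, found by gluing restrictions to the $L_n$. These $Z$ are exactly the derivations that commute with $D$. So $\mathfrak g$ is a closed Lie algebra acting as stated. It is transitive because $\partial/\partial x$ and $\partial/\partial v$ extend from $k$ to $L$.

The elements of $\mathfrak g^0$ are those $Z$ that vanish on $k$. They act on coefficients, and on each $L_n$ they span the restrictions of all $k$-derivations of $L$. Since $k$ is algebraically closed, this proves 1.

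For 2, the coefficients of $F$ lie in $k$ by the same argument. Transitivity then says that differentiating the coefficients in $x$ and $v$ agrees with applying $\partial_{\varepsilon_1}$ and $\partial_{\varepsilon_2}$. Hence $F=T(F(0))$.

For 3, suppose that the linear part of $I\in\mathcal O$ spans an invariant line. The equation $D(I_v)=-I_x-\phi_vI_v$ gives $I_v(0)\ne0$. The quotient $I_x(0)/I_v(0)$ solves (2.2), and it lies in $k$ by 1. Conversely, let $S$ be an algebraic null form. Both $(Ya)(0)$ and $(Yb)(0)$ solve $Dz=Sz$ in $L$, so they are proportional over $\mathbb C$. The condition $(YI)(0)=0$ therefore defines a line, which is invariant because $\mathfrak g$ commutes with $Y$. The two constructions are mutually inverse. ∎

We use the following form of Seidenberg's embedding theorem (Pavlov *et al.* 2022, theorem 1). Let $F$ be a countably generated differential field of meromorphic functions. Then every finitely generated differential extension of $F$ embeds over $F$ in the meromorphic functions on a smaller domain.

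**Lemma 5.** *Suppose that, in some formal coordinates, $\mathfrak g$ contains $\partial_a$, $a\partial_a$ and $a^2\partial_a$. Then there is a first integral $I$, not completable, with $K\langle I\rangle\cong K\langle b\rangle$ by an isomorphism taking $I$ to $b$.*

*Proof.* Let $S=b_x/b_v$ and $u=Ya\neq0$. Suppose that $p\in K\langle b\rangle$ solves (2.6), and write $p=Yu/u+hu$. Then $Dh=0$. Inside $L((a))((b))$ this means that $h$ has complex coefficients, so $Z_j=a^j\partial_a$ acts on it as $a^j\,\partial h/\partial a$.

The $Z_j$, $j=0,1,2$, kill $K\langle b\rangle$ and so commute with $Y$. Thus $Z_ju=ja^{j-1}u$, and $Z_jp=0$ reads
$$j(j-1)a^{j-2}+a^jh_a+ja^{j-1}h=0 .$$
The cases $j=0,1$ give $h=0$, and $j=2$ then gives $2=0$. Hence (2.6) has no solution in $K\langle b\rangle$.

It remains to realize this field by functions. Its constants are $\mathbb C$, and it is countably generated over $\mathbb C$. Choose a countable subfield $C_0\subset\mathbb C$ over which $\phi$ and the algebraic relations among $t,x,v$ and the derivatives of $b$ are defined. Then $E=C_0(t,x,v)\langle b\rangle$ is linearly disjoint from $\mathbb C$ over $C_0$, and has constants $C_0$.

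Embed $E$ in a field of meromorphic functions over $C_0(t,x,v)$. A differential field is linearly disjoint, over its own constants, from the constants of any extension. So the embedding extends to $K\langle b\rangle$, and Lemma 1 finishes the proof. ∎

Finally we quote the classification of Lie (1880) and Cartan (1909). For the formal setting see Guillemin & Sternberg (1964), Singer & Sternberg (1965) and Draisma (2012). In suitable formal coordinates:

- A closed transitive subalgebra of $W_1$ is $\langle\partial_a\rangle$, $\langle\partial_a,a\partial_a\rangle$, $\mathfrak{sl}_2=\langle\partial_a,a\partial_a,a^2\partial_a\rangle$ or $W_1$.
- A closed transitive $\mathfrak g\subset W_2$ whose linear isotropy is irreducible is $W_2$, or is the projective algebra $\mathfrak{sl}_3$, or consists of fields of constant divergence.
- If the linear isotropy is reducible, every element of $\mathfrak g$ has the form
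$$Z=f(a)\partial_a+g(a,b)\partial_b. \tag{3.8}$$

In the last case, $\mathfrak b\subset W_1$ denotes the algebra of the fields $f\partial_a$. It is closed, since continuous linear images of closed subspaces of these linearly compact spaces are closed.

### (d) Necessity in Theorem 1

We begin with a computation on the line. We identify $f$ with $f\partial_a$.

**Lemma 6.** *Let $\mathfrak b$ be $\mathfrak{sl}_2$ or $W_1$. Consider a Lie algebra of pairs $(f,\alpha)\in\mathfrak b\times\mathbb C[[a]]$ with bracket $(f_1f_2'-f_2f_1',\ f_1\alpha_2'-f_2\alpha_1')$. Suppose that it projects onto $\mathfrak b$, and that $\alpha$ is constant whenever $f=0$. Then there are $\lambda\in\mathbb C$ and $e\in\mathbb C[[a]]$ such that $\alpha+fe-\lambda f'$ is constant for every pair.*

*Proof.* The map $\gamma(f)=\alpha'$ is well defined and linear, and
$$\gamma([f_1,f_2])=\big(f_1\gamma(f_2)-f_2\gamma(f_1)\big)'.$$
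Replacing $\alpha$ by $\alpha+fe$, we arrange that $\gamma(1)=0$. Then $\gamma(f')=\gamma(f)'$, so $\gamma(a)$ is constant. Adding a constant to $e$ makes $\gamma(a)=0$.

Now $\gamma(af'-f)=(a\gamma(f))'$. So the functional $\delta(f)=\gamma(f)(0)$ vanishes on every $af'-2f$, that is, on every element of $\mathfrak b$ with no $a^2$ term. Hence $\delta(f)=\lambda f''(0)$. Since $\gamma$ commutes with differentiation, $\gamma(f)=\lambda f''$. ∎

Assume that every first integral is completable. A rational first integral gives (i), by Lemma 2. Two distinct algebraic null forms give (ii), by Lemmas 2 and 3. We may exclude both cases. Any algebraic null form is then equal to its conjugates, hence rational. By averaging, it is enough to find algebraic data in (i)–(iii).

The Jacobian $\Lambda=a_xb_v-a_vb_x$ is a unit of $\mathcal R$, and
$$D\Lambda=-\phi_v\Lambda,\qquad Z\Lambda=(\operatorname{div}Z)\Lambda\quad(Z\in\mathfrak g).$$

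**Irreducible linear isotropy.** By Lemma 4, this case occurs only if there is no algebraic null form. Lemma 5 excludes $\mathfrak g=W_2$. If all divergences are constant, the closed form $d\Lambda/\Lambda$ is invariant, hence algebraic. This gives (ii) with $\kappa=0$.

If $\mathfrak g=\mathfrak{sl}_3$, put $\ell(F)=F_x-sF_v$, $q(F)=F_{xx}-2sF_{xv}+s^2F_{vv}$ and
$$\Gamma(s)=\big(q(b)\ell(a)-q(a)\ell(b)\big)/\Lambda .$$
This cubic is unchanged by affine transformations of $(a,b)$. The identity $q(FG)=Fq(G)+Gq(F)+2\ell(F)\ell(G)$ shows that $a(a\partial_a+b\partial_b)$ multiplies its numerator by $3a$, as it does $\Lambda$. Hence $\Gamma$ is invariant under $\mathfrak{sl}_3$, and its coefficients are algebraic.

For each $c\in\mathbb C$, the null form $S$ of $I=a+cb$ satisfies $YS=q(I)|_{s=S}/I_v=\Gamma(S)$. By (2.5), identity (3.2) holds at these infinitely many values of $s$, and so it holds identically. This gives (iii).

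**Reducible linear isotropy.** Use the form (3.8). The null form $S=a_x/a_v$ is invariant, hence algebraic, so $\mathfrak g$ commutes with $Y$. By Lemma 2, (2.6) has an algebraic solution $p$.

If $\dim\mathfrak b\le2$, each $Z$ multiplies $R=a_v$ by a constant. Then $dR/R$ is algebraic and (i) holds. So let $\mathfrak b=\mathfrak{sl}_2$ or $W_1$.

Put $u=Yb=-\Lambda/a_v$. Then $p=Yu/u+hu$ with $h\in\mathcal O$. Replacing $b$ by a new coordinate $B(a,b)$ with $B_{bb}=hB_b$, we obtain $p=Yu/u$. Since $Zu=g_bu$, we have $0=Zp=g_{bb}u$. Every element of $\mathfrak g$ therefore has the form
$$(f,\alpha,\beta)=f(a)\partial_a+\big(\alpha(a)b+\beta(a)\big)\partial_b .$$
The bracket of two such elements is
$$\big(f_1f_2'-f_2f_1',\ \ f_1\alpha_2'-f_2\alpha_1',\ \ f_1\beta_2'-f_2\beta_1'+\beta_1\alpha_2-\beta_2\alpha_1\big).$$

Rescaling $b$ by $\exp\int e\,da$ changes $\alpha$ to $\alpha+fe$. Translating $b$ by $c(a)$ changes $\beta$ to $\beta+fc'-\alpha c$; a constant term in $b$ is harmless. By Lemma 5, no such change can make $\mathfrak g$ contain $(f,0,0)$ for all $f\in\mathfrak b$. We use two further observations.

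(α) A closed subspace of $\mathbb C[[a]]$ stable under $\mathfrak{sl}_2$ either consists of constants or is the whole space. Indeed, from a non-constant element the operators $\partial_a$, $a\partial_a$ and $a^2\partial_a$ produce elements of every order.

(β) If $(0,1,\beta_0)\in\mathfrak g$, translate $b$ so that $\beta_0=0$. Bracketing with $(0,1,0)$ then shows that $(f,\alpha,\beta)\in\mathfrak g$ implies $(f,\alpha,0)\in\mathfrak g$.

Let $A=\{\alpha:(0,\alpha,\beta)\in\mathfrak g\text{ for some }\beta\}$. If $A=\mathbb C[[a]]$, then (β) puts every $(f,0,0)$, $f\in\mathfrak b$, in $\mathfrak g$, which is excluded. So $A\subset\mathbb C$ by (α). By Lemma 6 we may rescale $b$ so that $\alpha=\lambda f'+\text{const}$ throughout $\mathfrak g$.

*Suppose that $\lambda\ne0$.* Put $\kappa=1+1/\lambda$ and $\omega=d\Lambda/\Lambda-\kappa\,du/u$. Then
$$Z\omega=d\big(f'+(1-\kappa)\alpha\big)=0,\qquad \omega(D)=-\phi_v-\kappa S .$$
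So $\omega$ is closed and algebraic, and (ii) holds.

*Suppose that $\lambda=0$.* The case $A=\mathbb C$ is again excluded by (β), so $A=0$. Then $\alpha$ is a linear functional of $f$ that vanishes on $[\mathfrak b,\mathfrak b]=\mathfrak b$. Hence $\alpha=0$.

The space $\{\beta:(0,0,\beta)\in\mathfrak g\}$ cannot be all of $\mathbb C[[a]]$, so it consists of constants by (α). By Lemma 6 we may translate $b$ so that $\beta=\nu f'+\text{const}$ throughout $\mathfrak g$. If $\nu=0$, brackets give every $(f,0,0)$, which is excluded. So $\nu\ne0$, and the closed form $\omega=d\Lambda/\Lambda-db/\nu$ is invariant, with $\omega(D)=-\phi_v$. This gives (ii) with $\kappa=0$.

Condition (iii) arose only in the irreducible case. Theorem 1 is proved. ∎

### (e) Necessity in Theorem 2

Assume that none of (ii)–(vi) holds. There is no rational first integral, since it would give (v). We claim that, in suitable coordinates, $\mathfrak g$ contains $\partial_a$, $a\partial_a$, $a^2\partial_a$ and every field $g(a,b)\partial_b$.

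In the irreducible case, the arguments of §3*d* leave only $\mathfrak g=W_2$. In the reducible case, use (3.8). The null form $S=a_x/a_v$ is the only algebraic one, so it is rational. Also $\mathfrak b\supset\mathfrak{sl}_2$, since otherwise (v) holds with $R=a_v$, after averaging.

Let $\mathfrak g^1$ consist of the elements with $f(0)=0$. Let $\mathfrak c$ be the closed transitive algebra of their restrictions to $a=0$.

If $\mathfrak c\ne W_1$, choose $b$ so that $\mathfrak c\subset\mathfrak{sl}_2$. Put $u=Yb$, $p=Yu/u$ and $\rho=Yp-\frac12p^2$. Then $Z\rho=g_{bbb}u^2$, whose constant term vanishes for $Z\in\mathfrak g^0$. By Lemma 4, $\rho(0)$ is an algebraic solution of (2.7), and (vi) follows by averaging. Hence $\mathfrak c=W_1$.

Let $\mathfrak k$ be the ideal of $\mathfrak g$ defined by $f=0$, and put
$$V_n=\{h(b)\partial_b:\ (a^nh(b)+O(a^{n+1}))\partial_b\in\mathfrak k\}.$$
Brackets with $\mathfrak g^1$ show that $V_n$ is an ideal of the simple algebra $W_1$, so it is $0$ or $W_1$. Brackets with an element having $f(0)=1$ give $V_{n+1}\subset V_n$. Also $[V_1,V_n]\subset V_{n+1}$. There are thus three possibilities.

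*If $V_0=0$,* then $\mathfrak k=0$. The projection $\mathfrak g\to\mathfrak b$ is a continuous bijection of linearly compact spaces, hence a homeomorphism. The derived series of $\mathfrak g^1$ therefore tends to zero, as that of $a\mathbb C[[a]]\partial_a$ does. But each of its terms maps onto the perfect algebra $\mathfrak c$, a contradiction.

*If $V_0=W_1$ and $V_1=0$,* restriction to $a=0$ is an isomorphism $\mathfrak k\to W_1$. Let $E\in\mathfrak k$ restrict to $b\partial_b$. An element of $\mathfrak k$ whose restriction is $O(b^2)$ can be written as $[E,Z]+Z$, with $Z$ of the same kind. The linear parts of $E$ and $Z$ are $(b+\gamma_1a)\partial_b$ and $\gamma_2a\partial_b$, so that of $[E,Z]+Z$ is zero.

Hence the linear parts of the ideal $\mathfrak k\cap\mathfrak g^0$ of $\mathfrak g^0$ are multiples of that of $E$. Their kernel $b+\gamma_1a=0$ is a second invariant line. By Lemma 4 this gives (iv), a contradiction.

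*So $V_n=W_1$ for all $n$.* Since $\mathfrak g$ is closed, it contains every $g\partial_b$, and hence also $\mathfrak b$. This proves the claim.

It remains to check that $b$ is generic. Suppose that $P=0$ is a polynomial relation of least degree over $K$ among the $b_{ij}=\partial_x^i\partial_v^jb$. Applying $g\partial_b$ gives
$$\sum\frac{\partial P}{\partial b_{ij}}\,\partial_x^i\partial_v^j\,g(a,b)=0\qquad\text{for all }g\in\mathcal O .$$
This operator is $L$-linear and continuous, so it kills $L[[a,b]]=\mathcal R$. Its coefficients therefore vanish, contrary to minimality. Lemma 5 now supplies a generic first integral that is not completable. ∎

## 4. Applications

We use one standard fact. Suppose that $D$ is regular along an irreducible surface and not tangent to it. Then $D$ raises the order of a pole on that surface by one. A closed rational 1-form can be written as $dG+\sum c_i\,dF_i/F_i$ with $G$ rational. So it has no pole on such a surface unless its value on $D$ has one.

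### (a) Autonomous equations

**Corollary 1.** *If $\phi_t=0$, every first integral of (2.1) is completable if and only if there is a Darboux Jacobi multiplier. Generic first integrals are always completable.*

*Proof.* The function $S=-\phi/v$ is a null form, and $u=1/v$ satisfies $Du=Su$. So (vi) holds. A multiplier makes every integral completable, by (ii).

Conversely, suppose that every integral is completable. If there is another algebraic null form, apply Lemmas 2 and 3. Otherwise Theorem 1 gives a Darboux solution $N$ of (3.1) for this $S$, where $\kappa=1$ and $N=R$ in case (i). Then $Nv^{-\kappa}$ is a Jacobi multiplier. ∎

#### Example 1: Van der Pol oscillator

Consider
$$\ddot x+\beta(x^2-1)\dot x+x=0,\qquad \beta\in\mathbb R\setminus\{0\}.$$
The planar field $X=v\partial_x+\phi\partial_v$ has no invariant algebraic curve (Odani 1995).

Suppose that $F=\sum_{j\le m}F_j(x,v)t^j$ is a non-constant polynomial dividing $DF$. Its cofactor is independent of $t$, and $F_m$ divides $XF_m$. So $F_m$ is constant, the cofactor is zero and $m\ge1$. Then $XF_{m-1}=-mF_m$, which fails at the equilibrium. Hence there is no invariant algebraic surface.

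A Darboux multiplier must therefore be $e^G$, where $G$ is a polynomial and $DG=\beta(x^2-1)$. The same comparison of coefficients gives $G=ct+G_0(x,v)$. At the equilibrium we find $c=-\beta$, so $XG_0=\beta x^2$. Integration around the limit cycle gives a contradiction.

Thus the van der Pol equation has a first integral that is not completable, although its generic integrals are. In particular, Theorems 1 and 2 describe different classes.

### (b) Equations with a twisted multiplier

#### Example 2: A family of Gambier type

Let $\kappa\notin\{0,1,3\}$ and $\mu=2/(1-\kappa)$, so that $\mu\notin\{0,2,-1\}$. Consider
$$\ddot x=\mu tx+\frac{\dot x(\dot x-1/t)}{x}-\frac{(\dot x-1/t)^2}{\mu x}-\frac1{t^2}. \tag{4.1}$$
With $y=(v-1/t)/(\mu x)$ this becomes
$$\dot y=t-y^2,\qquad \dot x=\mu yx+1/t .$$
The function $S=-\mu y$ is a null form, and $Y$ is $\partial/\partial x$ at fixed $t,y$. Since $\phi_v=(\mu-2)y+v/x$, the function $N=1/x$ satisfies (3.1). So every first integral of (4.1) is completable.

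We show that no other case of Theorem 1 applies. Let $\mathcal A=\mathbb C[t,t^{-1},x,y]$. No irreducible $F\in\mathcal A$ divides $DF$. This is clear if $F$ depends on $t$ alone. If it depends on $y$ but not on $x$, it would give an algebraic solution of $\dot y=t-y^2$, and the Airy equation has no Liouvillian solution. If it depends on $x$, averaging would give $\xi\in\mathbb C(t,y)$ with $D\xi=\mu y\xi+1/t$. The order of the pole at $t=0$ rules this out.

It follows that rational solutions of linear equations $Dg=eg+e_1$, with $e,e_1\in\mathcal A$, lie in $\mathcal A$. For constants $c\neq0$ we obtain two facts.

(A) The equation $Dg=cyg$ has no non-zero rational solution, since $g$ would be a unit of $\mathcal A$.

(B) The equation $Dg=2yg+c$ has no rational solution. Indeed, $D(Yg)=(2-\mu)y\,Yg$, so $Yg=0$ by (A). If $g$ has degree $n$ in $y$, the terms of degree $n+1$ then give $-n=2$.

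*There is no Darboux Jacobi multiplier.* One would give $G\in\mathcal A$ with $DG+c_0/t=(2-\mu)y$ for a constant $c_0$. Then $D(YG)=-\mu y\,YG$, so $YG=0$. But then $DG$ cannot have degree one in $y$.

*There is no other algebraic null form.* If $\tilde S$ were one, $e=\mu x/(S-\tilde S)$ would satisfy $De=(\mu+2)ye+\mu x$. After averaging, $Ye$ would contradict (B).

Two Darboux solutions of (3.1) with the same $S$ and different exponents combine to a Jacobi multiplier. Hence (i) fails, and (ii) holds only for the given $\kappa$.

*Condition (iii) fails.* Otherwise (3.4) gives $D(\Delta/x)=-2(\mu+1)y\,\Delta/x$, so $\Delta=0$. Since $YS=0$, (3.7) and (A) give $\Gamma'(S)=-2S_v=2/x$. By (3.6), $g=x\Gamma''(S)$ then satisfies $Dg=2yg+4(\mu+1)/\mu$, contrary to (B).

So each of these values of $\kappa$ is indispensable in Theorem 1.

## 5. Linearizable equations

Setting $c_3=c_2=0$ in (3.3) gives
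$$\Gamma(s)=\tfrac16\big(D\phi_{vv}-4\phi_{xv}\big)+\tfrac12\phi_{vv}\,s, \tag{5.1}$$
and leaves the single condition
$$H:=D^2\phi_{vv}-4D\phi_{xv}-\phi_v(D\phi_{vv}-4\phi_{xv})-3\phi_x\phi_{vv}+6\phi_{xx}=0 .$$
Here $H$ is the invariant of Tresse (1896). Equation (2.1) is linearizable by a point transformation exactly when $H=0$ and $\phi_{vvvv}=0$.

Cartan (1924) showed that $H=0$ gives a projective structure on the space of solutions. Its curvature has been used to construct first integrals (Grossman 2000; McKay 2005), but that curvature vanishes for linearizable equations. Formula (3.5) uses instead the geodesic curvature of the level curves of the given integral.

**Corollary 2.** *If $H=0$, any first integral gives a second one by (3.5), or by (3.7) and (2.8), with $\Gamma$ as in (5.1). If the equation is linearizable, any first integral gives a linearizing transformation by differentiations, at most two quadratures, and elimination.*

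*Proof.* The first statement is case (iii) of §3*b*. The second follows by a classical projective construction.

Fix two nearby points $P_1,P_2$ on one solution curve in the $(t,x)$-plane. Let $s_i(P)$ be the slope at $P_i$ of the solution joining $P_i$ to $P$. It is found by eliminating $v$ from
$$I(P,v)=I(P_i,s_i),\qquad J(P,v)=J(P_i,s_i).$$
Put
$$w=\frac1{s_1(P)-s_1(P_2)},\qquad z=\frac1{s_2(P)-s_2(P_1)} .$$

A linearizing map sends solutions to straight lines and acts on the slopes at $P_i$ by a Möbius transformation. So $w$ and $z$ are projective parameters on the pencils through $P_1$ and $P_2$, and both are infinite on the line $P_1P_2$. They are therefore affine coordinates on the complement of that line, and the equation becomes $d^2w/dz^2=0$. ∎

#### Example 3: Forced modified Emden type equation

For
$$\ddot x+(k_1x+k_2)\dot x+\tfrac19k_1^2x^3+\tfrac13k_1k_2x^2+\lambda_1(t)x+\lambda_2(t)=0,$$
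with $k_1,k_2$ constant and $\lambda_1,\lambda_2$ rational, we find $H=0$ and $\Gamma=2k_1/3$. Chandrasekar *et al.* (2005) treated constant $\lambda_i$ with particular integrals. Corollary 2 applies to all $\lambda_i$ and all integrals.

This family also shows that (iii) is indispensable. The equation $\ddot x+3x\dot x+x^3=t$ arises from $\dddot U=tU$ by $x=\dot U/U$. The linear equation has Galois group $SL_3$ (Katz 1987), which is transitive on the points and on the flags of the projective plane. So the associated bundles over the $t$-line have no proper invariant subvarieties. In particular there is no invariant algebraic surface, and no algebraic null form.

A Darboux multiplier would thus be $e^G$, with $G$ a polynomial and $DG=3x$. But $x$ has a simple pole on the surface $U=0$ of the projective bundle, where $D$ is regular and not tangent. This is impossible, so (i) and (ii) both fail.

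## 6. Conclusion

We have determined the rational second order ODEs for which every first integral leads to the general solution by quadratures, and those for which a generic one does. For the first class, the only mechanisms beyond outright integrability are Jacobi multipliers, twisted multipliers and projective connections. All three are described by rational data, and each gives the second integral explicitly. Examples 2 and 3 show that Jacobi multipliers alone are not enough, although they are for autonomous equations.

The criteria do not bound the degrees of the rational data, so they do not by themselves give a decision procedure. The corresponding classification for equations of higher order is not addressed here.
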